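\documentclass[12pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title{MacNeille transferability for Heyting algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite sublattice of the MacNeille completion of a Heyting algebra embeds in the algebra itself. For a bounded sublattice that is an ordinal sum of two lattices, the embedding can be chosen to preserve the bounds. This settles two questions on MacNeille transferability left open by Bezhanishvili, Harding, Ilin, and Lauridsen. In the case of finite width we obtain more: as a bounded lattice, the algebra is existentially closed in its completion. It follows that every stable universal class of well-connected Heyting algebras is closed under MacNeille completions. The same method shows that every stable variety is closed under hyper-MacNeille completions. We also determine the finite lattices that are MacNeille transferable for the class of all lattices.
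\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The MacNeille completion $\Kb$ of a lattice $K$ can be very different from $K$. Funayama \cite{Fun44} showed that it need not inherit distributivity, and Harding \cite{Har93} showed that every lattice embeds in the MacNeille completion of a distributive lattice. The completion of a Heyting algebra is again a Heyting algebra, but only three varieties of Heyting algebras are closed under MacNeille completions \cite{HB04}. For universal classes the picture is richer. Many of them are closed under MacNeille completions, and this is important in algebraic proof theory \cite{CGT11,CGT17}.

To find such classes, Bezhanishvili, Harding, Ilin, and Lauridsen \cite{BHIL18} introduced an analogue of Gr\"atzer's notion of transferability. A finite lattice $P$ is \emph{MacNeille transferable} for a class of lattices if, for each $K$ in the class, $P$ embeds in $K$ whenever it embeds in $\Kb$. They obtained positive results for projective distributive lattices $P$ and for bi-Heyting algebras $K$ of finite width. They also showed that some finite distributive lattices are not MacNeille transferable for the class of distributive lattices. Their work (see also \cite[Chapter~3]{Lau19a}) left two questions about Heyting algebras open. Is every finite distributive lattice MacNeille transferable for the class of Heyting algebras? Is this so, with the bounds preserved, for the lattices of the form $L\oplus\one$ and $\one\oplus L$? The second question is the one that matters for the stable intermediate logics of \cite{BB17}.

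We answer both questions affirmatively. In the Esakia space of $K$, a finite sublattice of $\Kb$ appears as a coloring of a dense open set by the points of a finite poset. Such a coloring need not extend to the whole space. However, a point at which the natural extension is undefined is a limit of points of one color, none of which is comparable with it. This produces an infinite antichain of that color, and the antichain gives enough room to color the space anew.

Here is the plan of the paper. Section 2 collects the facts we need about MacNeille completions and Esakia spaces. In Section 3 we introduce colorings and settle the case of finite width. In Section 4 we carry out the recoloring and answer the two questions (Theorems \ref{thm:bounded} and \ref{thm:main}). In Section 5 we apply the method to stable classes and to hyper-MacNeille completions. In Section 6 we characterize MacNeille transferability for the class of all lattices. Section 7 relates the results to earlier work and says what remains open.

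\section{Preliminaries}

In this section we fix terminology and describe the MacNeille completion of a Heyting algebra in terms of its dual space.

The \emph{MacNeille completion} of a lattice $K$ is the complete lattice $\Kb$, unique up to isomorphism, that contains $K$ as a join-dense and meet-dense sublattice. If $K$ is a Heyting algebra, then so is $\Kb$, and $K$ is a subalgebra of it \cite{HB04}. The \emph{ordinal sum} $P_1\oplus P_2$ of two lattices is their disjoint union, with all of $P_1$ placed below all of $P_2$. We write $\one$ and $\two$ for the chains with one and two elements. A Heyting algebra is \emph{well-connected} if $0\ne1$ and $a\vee b=1$ implies $a=1$ or $b=1$. Thus a finite Heyting algebra is well-connected iff it has the form $L\oplus\one$.

\begin{definition}[\cite{BHIL18}]
A finite lattice $P$ is \emph{MacNeille transferable} for a class $\mathcal K$ of lattices if, for each $K\in\mathcal K$, the existence of a lattice embedding $P\to\Kb$ implies the existence of a lattice embedding $P\to K$. If $\mathcal K$ consists of bounded lattices and both embeddings are required to preserve the bounds, we say that $P$ is \emph{$\{0,1\}$-MacNeille transferable} for $\mathcal K$.
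\end{definition}

We use Priestley duality \cite{Pri70}. The dual of a bounded distributive lattice $K$ is the space $X$ of its prime filters, ordered by inclusion. The map $\varphi(a)=\{x\in X:a\in x\}$ is an isomorphism of $K$ onto the lattice of clopen upsets of $X$. The space $X$ is compact and has the following standard properties.
\begin{itemize}
\item If $F$ is closed, then $\up F$ and $\dn F$ are closed.
\item If a closed upset $C$ misses a closed set $F$, then some clopen upset contains $C$ and misses $F$. In particular, $C$ is an intersection of clopen upsets.
\item The convex clopen sets form a basis, and every point lies above a minimal point.
\end{itemize}
A finite distributive lattice is identified with the lattice $\Up(Q)$ of upsets of a finite poset $Q$. Bounded lattice embeddings $\Up(Q)\to K$ correspond to continuous order-preserving surjections $X\to Q$.

By Esakia duality \cite{Esa74}, $K$ is a Heyting algebra iff $X$ is an \emph{Esakia space}, that is, $\dn N$ is clopen for each clopen $N$. Then $\dn G$ is open for each open $G$. The closed upsets of $X$ are the duals of the homomorphic images of $K$, and the image dual to a set $\up x$ is well-connected.

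For a Heyting algebra $K$ and $u\in\Kb$ put
\[
O(u)=\bigcup\{\varphi(a):a\in K,\ a\le u\},\qquad
C(u)=\bigcap\{\varphi(b):b\in K,\ u\le b\}.
\]
Then $O(u)$ is an open upset, $C(u)$ is a closed upset, and both equal $\varphi(u)$ if $u\in K$. The next lemma is a version of the description of $\Kb$ in \cite{HB04}.

\begin{lemma}\label{lem:OC}
Let $K$ be a Heyting algebra and let $u,v\in\Kb$.
\begin{enumerate}
\item $O(u\wedge v)=O(u)\cap O(v)$ and $C(u\vee v)=C(u)\cup C(v)$.
\item $u\le v$ iff $O(u)\subseteq C(v)$.
\item $C(u)=\cl O(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a\le u$ and $a'\le v$, then $a\wedge a'\le u\wedge v$. This gives $O(u)\cap O(v)\subseteq O(u\wedge v)$, and the reverse inclusion is clear. The second equality is dual.

(2) The inclusion says that $a\le b$ for all $a,b\in K$ with $a\le u$ and $v\le b$. By density this is equivalent to $u\le v$.

(3) The set $\dn(X-\cl O(u))$ is open and misses the upset $O(u)$, so it misses $\cl O(u)$. Hence $\cl O(u)$ is an upset. It is therefore the intersection of the sets $\varphi(b)$ that contain $O(u)$, and $\varphi(b)$ contains $O(u)$ iff $u\le b$.
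\end{proof}

\section{Colorings of Esakia spaces}

In this section we translate finite sublattices of $\Kb$ into colorings of the dual space of $K$ and locate the obstruction to extending them. We then show that a semicontinuous extension is as good as a continuous one. Throughout, $Q$ is a finite poset.

\subsection{Colorings and blocks}

\begin{definition}\label{def:col}
Let $X$ be an Esakia space, and let $(D_q)_{q\in Q}$ be a family of pairwise disjoint open sets with dense union. For $x\in X$ put
\[
S(x)=\{q\in Q:x\in\cl D_q\}.
\]
We call the family a \emph{$Q$-coloring} of $X$ if, whenever $x\le y$,
\begin{enumerate}
\item[(C1)] each element of $S(x)$ lies below some element of $S(y)$;
\item[(C2)] if $x\in D_q$, then $S(y)\subseteq\up q$.
\end{enumerate}
\end{definition}

Note that $S(x)$ is never empty, and that $S(x)=\{q\}$ for $x\in D_q$. So (C1) yields the following counterpart of (C2).
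\begin{enumerate}
\item[(C3)] If $x\le y$ and $y\in D_q$, then $S(x)\subseteq\dn q$.
\end{enumerate}

\begin{lemma}\label{lem:col}
Let $K$ be a Heyting algebra with dual space $X$, and let $h:\Up(Q)\to\Kb$ be a bounded lattice embedding. Then the sets
\[
D_q=O(h(\up q))-C(h(Q-\dn q))\qquad(q\in Q)
\]
are nonempty and form a $Q$-coloring of $X$. Moreover, $C(h(p))=\bigcup_{q\in p}\cl D_q$ for each $p\in\Up(Q)$.
\end{lemma}

\begin{proof}
Write $O_p=O(h(p))$ and $C_p=C(h(p))$. Each $D_q$ is open. It is nonempty by Lemma \ref{lem:OC}(2), because $\up q\not\subseteq Q-\dn q$. If $q\in p$, then $\up q\subseteq p$, and if $q\notin p$, then $p\subseteq Q-\dn q$. Therefore
\begin{equation}\label{eq:D}
D_q\subseteq O_p\ \text{ if } q\in p,\qquad D_q\cap C_p=\emptyset\ \text{ if } q\notin p.
\end{equation}
In particular, the sets $D_q$ are pairwise disjoint.

By Lemma \ref{lem:OC}(3), each $C_p-O_p$ is the boundary of an open set. So the points outside all of these finitely many sets are dense in $X$. Let $x$ be such a point. Since $X=C_Q=\bigcup_q C_{\up q}$, there is a maximal $q$ with $x\in C_{\up q}$, and then $x\in O_{\up q}$. If $x$ were in $C_{Q-\dn q}$, it would be in $O_{Q-\dn q}$, and hence in
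\[
O_{\up q}\cap O_{Q-\dn q}=O_{\up q-\{q\}}\subseteq C_{\up q-\{q\}}=\bigcup_{r>q}C_{\up r}.
\]
This contradicts the choice of $q$. Thus $x\in D_q$, and $D=\bigcup_qD_q$ is dense.

Since $O_p$ is open, \eqref{eq:D} now gives $C_p=\cl(O_p\cap D)=\bigcup_{q\in p}\cl D_q$. Condition (C1) follows, because $C_{\up q}$ is an upset. For (C2), if $x\in D_q$ and $x\le y$, then $y\in O_{\up q}$. This open set misses $D_r$ for each $r\notin\up q$, so $S(y)\subseteq\up q$.
\end{proof}

\begin{definition}
Let $(D_q)$ be a $Q$-coloring of $X$.
\begin{enumerate}
\item A point $x$ is \emph{regular} if $S(x)$ has a greatest element. We denote this element by $g(x)$.
\item For $s\in Q$, let $T_s$ be the set of points $x$ such that $s$ is a maximal element of $S(x)$ but not a greatest one.
\item A \emph{block of color $s$} is a nonempty convex clopen subset of $D_s$. Two blocks are \emph{independent} if no point of one is comparable with a point of the other.
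\end{enumerate}
\end{definition}

A point is regular iff it lies in none of the sets $T_s$. By (C1), the map $g$ is order-preserving on the set of regular points, and $g$ has value $q$ on $D_q$. The next lemma shows that a point that is not regular forces the space to be wide.

\begin{lemma}\label{lem:blocks}
Let $x\in T_s$, let $G$ be an open neighborhood of $x$, and let $N_1,\dots,N_k$ be blocks of color $s$, where $k\ge0$. Then $G$ contains a block of color $s$ that is independent of each $N_i$. In particular, if $T_s\ne\emptyset$, then there are infinitely many pairwise independent blocks of color $s$.
\end{lemma}

\begin{proof}
There is $t\in S(x)$ incomparable with $s$. Let $y\in D_s$. If $y\le x$, then $s\le t$ by (C2), and if $x\le y$, then $t\le s$ by (C3). So $x$ is incomparable with every point of $D_s$. Consequently, $x$ lies outside the closed set $F=\bigcup_i(\up N_i\cup\dn N_i)$. Since $x\in\cl D_s$, the open set $(G-F)\cap D_s$ is nonempty. Any nonempty convex clopen subset of it is a block as required.
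\end{proof}

\subsection{Semicontinuous maps}

Let $X$ be a Priestley space. We call $f:X\to Q$ \emph{semicontinuous} if $f^{-1}(\up q)$ is a closed upset for each $q\in Q$. Such a map is order-preserving. The following lemma is a dual form of the results of Gaskill \cite{Gas72} and Nelson \cite{Nel74} on ideal lattices of distributive lattices. We give a direct proof.

\begin{lemma}\label{lem:nelson}
Let $f:X\to Q$ be semicontinuous and let $F\subseteq X$ be finite. There is a continuous order-preserving map $f':X\to Q$ that agrees with $f$ on $F$ and satisfies $(f')^{-1}(p)=f^{-1}(p)$ for each $p\in\Up(Q)$ such that $f^{-1}(p)$ is clopen.
\end{lemma}

\begin{proof}
Call $p\in\Up(Q)$ \emph{settled} if $f^{-1}(p)$ is clopen. If every $\up q$ is settled, then $f$ is continuous. Otherwise, let $q$ be maximal such that $\up q$ is not settled. Then $V=f^{-1}(\up q-\{q\})$ is clopen. The closed upset $C=f^{-1}(\up q)$ misses each of the following finitely many closed sets:
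\begin{itemize}
\item $F-C$;
\item $X-f^{-1}(p)$, where $p$ is settled and $q\in p$;
\item $f^{-1}(\up r)-V$, where $r$ is incomparable with $q$.
\end{itemize}
Choose a clopen upset $E\supseteq C$ that misses all of them. If $x\in E-C$, then $x\notin V$, so $f(x)$ is comparable with $q$, and hence $f(x)<q$.

Let $f_1$ have value $q$ on $E-C$ and agree with $f$ elsewhere. For $p\in\Up(Q)$ we have $f_1^{-1}(p)=f^{-1}(p)\cup E$ if $q\in p$, and $f_1^{-1}(p)=f^{-1}(p)$ if $q\notin p$. Thus $f_1$ is semicontinuous, agrees with $f$ on $F$, and gives the same inverse image of every settled upset. In addition, $f_1^{-1}(\up q)=E$ is clopen. So $f_1$ has more settled upsets than $f$, and finitely many repetitions produce $f'$.
\end{proof}

Taking for $F$ a set that contains one point of each fiber of $f$, we obtain:

\begin{corollary}\label{cor:nelson}
If the dual space of a bounded distributive lattice $K$ admits a semicontinuous map onto $Q$, then $\Up(Q)$ embeds in $K$ as a bounded lattice.
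\end{corollary}

\subsection{The case of finite width}

A Heyting algebra has \emph{finite width} if there is a finite bound on the size of the antichains in its dual space. A slightly weaker assumption suffices for the next result.

\begin{theorem}\label{thm:width}
Let $K$ be a Heyting algebra whose dual space has no infinite antichain, and let $P$ be a finite bounded sublattice of $\Kb$. Then there is a bounded lattice embedding $P\to K$ that fixes each element of $P\cap K$. Consequently, $K$ is existentially closed in $\Kb$ in the language of bounded lattices.
\end{theorem}

\begin{proof}
Let $h:\Up(Q)\to P$ be an isomorphism, and take the coloring of Lemma \ref{lem:col}. By Lemma \ref{lem:blocks}, all sets $T_s$ are empty, so $g$ is defined on all of $X$. It is onto, and $g^{-1}(p)=\bigcup_{q\in p}\cl D_q=C(h(p))$ for $p\in\Up(Q)$. So $g$ is semicontinuous, and $g^{-1}(p)=\varphi(h(p))$ is clopen whenever $h(p)\in K$. Lemma \ref{lem:nelson} gives a continuous order-preserving surjection $X\to Q$ with the same inverse images of these $p$. Its dual is the required embedding.

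For the last assertion, apply the first one to the bounded sublattice generated by the parameters and the witnesses of an existential sentence. This sublattice is finite because $\Kb$ is distributive.
\end{proof}

\section{Transferability for Heyting algebras}

In this section we drop the assumption on the width. The map $g$ is then only partially defined. We keep it where it is reliable, realize the missing colors on independent blocks, and give one fixed color to everything else.

\subsection{Recoloring}

\begin{proposition}\label{prop:recolor}
Let $(D_q)$ be a $Q$-coloring of an Esakia space $X$, and suppose that some $z\in Q$ is comparable with every element of $Q$. Let $W=\{s\in Q:T_s\neq\emptyset\}$. For each $s\in W$, let $N_{s,q}$ $(q\in Q)$ be pairwise independent blocks of color $s$. Then there is a semicontinuous map $f:X\to Q$ such that, for each $q\in Q$, the map $f$ has constant value $q$ either on $D_q$ or on $N_{s,q}$ for some $s\in W$.
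\end{proposition}

\begin{proof}
Put
\[
H^+=\{q>z:\up q\cap W=\emptyset\},\qquad H^-=\{q<z:\dn q\cap W=\emptyset\}.
\]
Then $H^+$ is an upset and $H^-$ is a downset. Let $W^+$ be the set of maximal elements of $\{s\in W:s>z\}$, and let $W^-$ be the set of minimal elements of $\{s\in W:s<z\}$. Every element strictly above a member of $W^+$ lies in $H^+$, and every element strictly below a member of $W^-$ lies in $H^-$. Consider the families of blocks
\[
\mathcal N^+=\{N_{s,q}:s\in W^+,\ z<q\le s\},\qquad
\mathcal N^-=\{N_{s,q}:s\in W^-,\ s\le q<z\}.
\]
All these blocks are pairwise disjoint. Let $N^+$ and $N^-$ be the unions of the two families, and set
\[
X^+=\{x:S(x)\cap H^+\ne\emptyset\}\cup\up N^+,\qquad
X^-=\{x:S(x)\subseteq H^-\}\cup\dn N^-.
\]

\smallskip\noindent
\emph{Step 1. The set $X^+$ is a closed upset of regular points on which $g>z$. The set $X^-$ is an open downset of regular points on which $g<z$.}

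For an upset $p$ of $Q$, the set $\{x:S(x)\cap p\neq\emptyset\}=\bigcup_{q\in p}\cl D_q$ is closed, and it is an upset by (C1). We apply this to $p=H^+$ and to $p=Q-H^-$. Since $\up N^+$ is closed and $\dn N^-$ is clopen, $X^+$ is a closed upset and $X^-$ is an open downset.

Let $x\in X^+$. If $S(x)$ meets $H^+$, then some maximal element $r$ of $S(x)$ lies in $H^+$. As $r\notin W$, it is the greatest element of $S(x)$. If $S(x)$ misses $H^+$, then $x$ lies above a block of some color $s\in W^+$. By (C2) we have $S(x)\subseteq\up s$, and so $S(x)=\{s\}$.

Let $x\in X^-$. If $S(x)\subseteq H^-$, then a maximal element of $S(x)$ is not in $W$, so it is the greatest one. Otherwise $x$ lies below a block of some color $s\in W^-$. Then $S(x)\subseteq\dn s$ by (C3). Since $S(x)\not\subseteq H^-$, we get $s\in S(x)$, and so $g(x)=s$.

In particular, $X^+$ and $X^-$ are disjoint.

\smallskip\noindent
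\emph{Step 2. Each block in $\mathcal N^+$ is a downset of $X^+$, and each block in $\mathcal N^-$ is an upset of $X^-$.}

Let $x\in X^+$ and $x\le y\in N_{s,q}\in\mathcal N^+$. By (C3), $S(x)\subseteq\dn s$, so $S(x)$ misses $H^+$. Hence $x'\le x$ for some $x'\in N_{s',q'}\in\mathcal N^+$. From $x'\le y$ we get $s'\le s$, and so $s'=s$ because $W^+$ is an antichain. Independence gives $q'=q$, and convexity gives $x\in N_{s,q}$.

Let $y\in X^-$ and $y\ge x\in N_{s,q}\in\mathcal N^-$. By (C2), $S(y)\subseteq\up s$, so $S(y)\not\subseteq H^-$. Hence $y\le y'$ for some $y'\in N_{s',q'}\in\mathcal N^-$. As before, $s'=s$, then $q'=q$, and finally $y\in N_{s,q}$.

\smallskip\noindent
\emph{Step 3. Definition of $f$.}

Put
\[
f(x)=\begin{cases}
q&\text{if }x\in N_{s,q}\in\mathcal N^+\cup\mathcal N^-,\\
g(x)&\text{if }x\in(X^+\cup X^-)-(N^+\cup N^-),\\
z&\text{otherwise.}
\end{cases}
\]
Then $z<f\le g$ on $X^+$ and $g\le f<z$ on $X^-$.

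If $q\in H^+\cup H^-$, then $D_q$ lies in $X^+\cup X^-$ and meets none of our blocks, so $f$ has value $q$ on $D_q$. By Step 1, $D_z$ misses $X^+\cup X^-$, so $f$ has value $z$ on $D_z$. Any other $q$ satisfies $z<q\le s$ for some $s\in W^+$, or $s\le q<z$ for some $s\in W^-$. In both cases $f$ has value $q$ on $N_{s,q}$.

\smallskip\noindent
\emph{Step 4. The map $f$ is order-preserving.}

Let $x\le y$. Suppose first that $x\in X^+$, so that $y\in X^+$. If $y\in N^+$, then $x$ and $y$ lie in the same block by Step 2, and $f(x)=f(y)$. If not, then $f(x)\le g(x)\le g(y)=f(y)$.

Suppose next that $y\in X^-$, so that $x\in X^-$. If $x\in N^-$, then again $f(x)=f(y)$ by Step 2. If not, then $f(x)=g(x)\le g(y)\le f(y)$.

In the remaining case $x\notin X^+$ and $y\notin X^-$, and so $f(x)\le z\le f(y)$.

\smallskip\noindent
\emph{Step 5. Each set $f^{-1}(\up q)$ is closed.}

Let $C=\bigcup_{r\ge q}\cl D_r$. A regular point $x$ lies in $C$ iff $g(x)\ge q$. Therefore, outside the clopen set $N^+\cup N^-$, the set $f^{-1}(\up q)$ coincides with $X^+\cap C$ if $q>z$, and with $(X-X^-)\cup C$ if $q\le z$. Both of these sets are closed. Inside $N^+\cup N^-$, the set $f^{-1}(\up q)$ is a finite union of blocks. Hence it is closed.
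\end{proof}

\subsection{The transfer theorems}

\begin{theorem}\label{thm:bounded}
If $P_1$ and $P_2$ are finite distributive lattices, then $P_1\oplus P_2$ is $\{0,1\}$-MacNeille transferable for the class of Heyting algebras. In particular, this holds for $L\oplus\one$ and $\one\oplus L$, where $L$ is any finite distributive lattice.
\end{theorem}

\begin{proof}
Write $P_1\oplus P_2=\Up(Q)$. The bottom $p_2$ of $P_2$ covers the top $p_1$ of $P_1$, so $p_2=p_1\cup\{z\}$ for some $z\in Q$. Every upset of $Q$ is contained in $p_1$ or contains $p_2$. Hence $\up z=p_2$, and $z\in\up q$ for each $q\notin p_2$. So $z$ is comparable with every element of $Q$.

Let $K$ be a Heyting algebra with dual space $X$, and suppose that $\Up(Q)$ embeds in $\Kb$ as a bounded lattice. Lemma \ref{lem:col} gives a $Q$-coloring of $X$ in which each $D_q$ is nonempty. Lemma \ref{lem:blocks} supplies the blocks needed in Proposition \ref{prop:recolor}. So there is a semicontinuous map from $X$ onto $Q$, and Corollary \ref{cor:nelson} completes the proof.
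\end{proof}

\begin{theorem}\label{thm:main}
Every finite lattice is MacNeille transferable for the class of Heyting algebras.
\end{theorem}

\begin{proof}
Let $K$ be a Heyting algebra and $P$ a finite sublattice of $\Kb$. Then $P$ is distributive. The lattice $\one\oplus K\oplus\one$ is a Heyting algebra. Its MacNeille completion is $\one\oplus\Kb\oplus\one$, which has $\one\oplus P\oplus\one$ as a bounded sublattice. By Theorem \ref{thm:bounded}, there is a bounded lattice embedding of $\one\oplus P\oplus\one$ in $\one\oplus K\oplus\one$. Being injective, it maps $P$ into $K$.
\end{proof}

\begin{corollary}\label{cor:ultra}
For each Heyting algebra $K$, the lattice $\Kb$ embeds in an ultrapower of $K$. Thus $K$ and $\Kb$ satisfy the same universal sentences in the language $\{\wedge,\vee\}$. If $K$ is well-connected, then so is $\Kb$, and both statements hold in the language $\{\wedge,\vee,0,1\}$.
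\end{corollary}

\begin{proof}
A structure embeds in an ultrapower of $K$ as soon as each of its finitely generated substructures embeds in $K$. Since distributive lattices are locally finite, the first two statements follow from Theorem \ref{thm:main}.

Let $K$ be well-connected and let $u,v<1$ in $\Kb$. By meet-density there are $a,b<1$ in $K$ with $u\le a$ and $v\le b$, and so $u\vee v\le a\vee b<1$. Thus $\Kb$ is well-connected. Each of its finite bounded sublattices has the form $L\oplus\one$, and Theorem \ref{thm:bounded} applies.
\end{proof}

Bounds cannot be preserved in general. The following example shows that some restriction on $P$ is needed in Theorem \ref{thm:bounded}, and that some restriction on $K$ is needed in Theorem \ref{thm:width}.

\begin{example}\label{ex:fence}
Let $A$ and $B$ be disjoint copies of the infinite fence $x_0<x_1>x_2<x_3>\cdots$. Let $X=A\cup B\cup\{w\}$ be the one-point compactification of the discrete space $A\cup B$, with no further comparabilities. For $x\ne w$, the sets $\up x$ and $\dn x$ are finite and clopen. It follows that $X$ is an Esakia space. Let $K$ be its algebra of clopen upsets.

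A clopen set that contains $w$ meets both fences. If it is both an upset and a downset, it is therefore all of $X$. So $0$ and $1$ are the only complemented elements of $K$.

Now let $u$ and $v$ be the joins in $\Kb$ of the finite upsets contained in $A$ and in $B$, respectively. Both are nonzero. We have $u\vee v=1$ because $A\cup B$ is dense, and $u\wedge v=0$ because meets distribute over joins in $\Kb$. Thus $\two\times\two$ embeds as a bounded lattice in $\Kb$ but not in $K$.
\end{example}

\section{Stable classes}

In this section we apply our results to stable classes, first for MacNeille completions and then for hyper-MacNeille completions.

A class $\UU$ of Heyting algebras is \emph{stable} if it contains every Heyting algebra that embeds as a bounded lattice in a member of $\UU$. A variety is \emph{stable} if it is generated by a stable universal class. These are the varieties of the stable intermediate logics of \cite{BB17}; see \cite{Ili18} for the various equivalent definitions.

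\subsection{MacNeille completions}

The first two lemmas belong to the basic theory of stable classes. We include their short proofs.

\begin{lemma}\label{lem:lift}
Let $\pi:B\to A$ be a surjective homomorphism of Heyting algebras, and let $P$ be a finite well-connected bounded sublattice of $A$. Then there is a bounded lattice embedding $h:P\to B$ with $\pi(h(p))=p$ for all $p\in P$.
\end{lemma}

\begin{proof}
Choose $b_p\in B$ with $\pi(b_p)=p$ and $b_0=0$. Let $a$ be the meet of all the elements $b_{p\wedge q}\leftrightarrow(b_p\wedge b_q)$ and $b_{p\vee q}\leftrightarrow(b_p\vee b_q)$. Then $\pi(a)=1$, and $p\mapsto a\wedge b_p$ preserves $\wedge$, $\vee$, and $0$. Put $h(p)=a\wedge b_p$ for $p\ne1$, and $h(1)=1$. Since $P$ is well-connected, $h$ is still a lattice homomorphism. Clearly $\pi(h(p))=p$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\UU$ be a stable universal class and let $\VV$ be the variety it generates.
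\begin{enumerate}
\item A Heyting algebra belongs to $\UU$ iff all its finite bounded sublattices do.
\item Every well-connected member of $\VV$ belongs to $\UU$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A bounded distributive lattice embeds in an ultraproduct of its finite bounded sublattices, and $\UU$ is stable and closed under ultraproducts.

(2) A well-connected algebra $A\in\VV$ is finitely subdirectly irreducible. By J\'onsson's lemma \cite{Jon67}, it is a homomorphic image of some $B\in\UU$. By Lemma \ref{lem:lift}, each finite bounded sublattice of $A$ embeds in $B$ as a bounded lattice, and so lies in $\UU$. Now apply (1).
\end{proof}

\begin{theorem}\label{thm:stable}
Every stable universal class of well-connected Heyting algebras is closed under MacNeille completions. The class of well-connected members of any stable variety is also closed under MacNeille completions.
\end{theorem}

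\begin{proof}
Let $\UU$ be a stable universal class and let $K\in\UU$ be well-connected. By Corollary \ref{cor:ultra}, $\Kb$ is well-connected and embeds as a bounded lattice in an ultrapower of $K$. Hence $\Kb\in\UU$. This proves the first statement, and together with Lemma \ref{lem:stable}(2) it proves the second.
\end{proof}

\subsection{Hyper-MacNeille completions}

A Heyting algebra $K$ is \emph{centrally supplemented} if for each $a\in K$ there is a least element $a^+$ with $a\vee a^+=1$, and each $a^+$ is complemented. The hyper-MacNeille completion was introduced by Ciabattoni, Galatos, and Terui \cite{CGT17}. We need only the following result of Harding and Lauridsen \cite{HL21}: the hyper-MacNeille completion of a Heyting algebra $A$ is isomorphic to the MacNeille completion of a centrally supplemented extension of $A$ that lies in the variety generated by $A$.

Let $K$ be centrally supplemented, with dual space $X$. We call $Z\subseteq X$ \emph{central} if it is clopen and is both an upset and a downset, that is, if $Z=\varphi(e)$ for a complemented $e$. We say that a set $G$ \emph{spans} a central set $Z$ if $\up m$ meets $G$ for each minimal point $m\in Z$. In that case $G\cap Z'$ spans $Z'$ for every central $Z'\subseteq Z$.

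\begin{lemma}\label{lem:span}
Each nonempty clopen subset $N$ of a central set $Z$ spans some nonempty central set $Z'\subseteq Z$.
\end{lemma}

\begin{proof}
Write $X-\dn N=\varphi(a)$ and put $Z'=\up\dn N$. This is a nonempty closed upset contained in $Z$. The clopen upsets containing $Z'$ are the sets $\varphi(b)$ with $a\vee b=1$. So $Z'=\varphi(a^+)$, and $Z'$ is central. A minimal point of $Z'$ lies in $\dn N$, so $N$ spans $Z'$.
\end{proof}

\begin{theorem}\label{thm:hyper}
Let $\VV$ be a stable variety. If $K\in\VV$ is centrally supplemented, then $\Kb\in\VV$. Consequently, $\VV$ is closed under hyper-MacNeille completions.
\end{theorem}

\begin{proof}
Let $\VV$ be generated by a stable universal class $\UU$, and suppose that $\Kb\notin\VV$. Then there is a homomorphism $\pi$ from $\Kb$ onto a subdirectly irreducible, hence well-connected, algebra $A\notin\UU$. By Lemma \ref{lem:stable}(1), some finite bounded sublattice $P=\Up(Q)$ of $A$ is not in $\UU$. As $P$ is well-connected, $Q$ has a least element. Let $h:P\to\Kb$ be given by Lemma \ref{lem:lift}, and let $(D_q)$ be the coloring of the dual space $X$ of $K$ given by Lemma \ref{lem:col}.

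Put $d_q=h(\up q)\to h(Q-\dn q)$. Then $\pi(d_q)\ne1$ for each $q$. Since $A$ is well-connected, $\bigvee_qd_q\ne1$. Choose $b\in K$ with $\bigvee_qd_q\le b<1$, and let $Z_0=\varphi(b^+)$. This is a nonempty central set.

We claim that every nonempty central set $\varphi(e)\subseteq Z_0$ meets every $D_q$. Otherwise $\varphi(e)\cap O(h(\up q))\subseteq C(h(Q-\dn q))$ for some $q$. By Lemma \ref{lem:OC}, this gives $e\wedge h(\up q)\le h(Q-\dn q)$, so $e\le d_q\le b$. Then $b\vee\neg e=1$, so $e\le b^+\le\neg e$. Hence $e=0$, which proves the claim.

Next we find a nonempty central set $Z\subseteq Z_0$ such that, for each $s\in Q$:
\begin{enumerate}
\item[(a)] $D_s$ spans $Z$;
\item[(b)] either $T_s\cap Z=\emptyset$, or there are $|Q|$ pairwise independent blocks of color $s$, each of which spans $Z$.
\end{enumerate}
Each of these finitely many requirements persists when $Z$ is made smaller. So we may start from $Z_0$ and meet them one at a time.

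For (a), the claim provides a block inside $D_s\cap Z$, and we shrink $Z$ by Lemma \ref{lem:span}. For (b), if some nonempty central subset of $Z$ misses $T_s$, we pass to it. If there is no such subset, we choose the blocks in succession. At each stage the current set $Z$ contains a point of $T_s$. By Lemma \ref{lem:blocks}, it contains a block of color $s$ independent of those already chosen. By Lemma \ref{lem:span}, we can shrink $Z$ so that the new block spans it.

Now $Z$ is an Esakia space, and $(D_q\cap Z)$ is a $Q$-coloring of it with the same sets $S(x)$. We apply Proposition \ref{prop:recolor} to $Z$, using the intersections with $Z$ of the blocks from (b). It gives a semicontinuous map $f:Z\to Q$ that takes each value in $Q$ on a set spanning $Z$.

Let $m$ be a minimal point of $Z$. The restriction of $f$ to $\up m$ is semicontinuous and onto. The closed upset $\up m$ is dual to a well-connected homomorphic image $B$ of $K$, and $B\in\UU$ by Lemma \ref{lem:stable}(2). By Corollary \ref{cor:nelson}, $P$ embeds in $B$ as a bounded lattice. Thus $P\in\UU$, a contradiction.

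The last assertion of the theorem follows from the result of \cite{HL21} quoted above.
\end{proof}

\section{The class of all lattices}

In this section we determine the finite lattices that are MacNeille transferable for the class of all lattices. In contrast with Theorem \ref{thm:main}, there are very few of them.

An element of a lattice is \emph{doubly reducible} if it is both the join of two smaller elements and the meet of two larger ones. We use two known results. Harding \cite{Har93} proved that every lattice embeds in the MacNeille completion of a distributive lattice. Galvin and J\'onsson \cite{GJ61} proved that a finite distributive lattice without doubly reducible elements is an ordinal sum of lattices of the forms $\one$, $\two^3$, and $\two\times C$ with $C$ a chain.

\begin{lemma}\label{lem:order}
If a finite lattice $P$ order-embeds in $\Kb$, then it order-embeds in $K$.
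\end{lemma}

\begin{proof}
We may assume that $|P|>1$. Let $e:P\to\Kb$ be an order-embedding. For $p\not\le q$, density provides $a_{pq},b_{pq}\in K$ with $a_{pq}\le e(p)$, $e(q)\le b_{pq}$, and $a_{pq}\not\le b_{pq}$. Let $c$ be the meet of all the $b_{pq}$, and put
\[
k(p)=c\vee\bigvee\{a_{rs}:r\le p,\ r\not\le s\}.
\]
Then $k:P\to K$ is order-preserving. If $p\not\le q$, then $a_{pq}\le k(p)$ and $k(q)\le b_{pq}$, so $k(p)\not\le k(q)$.
\end{proof}

The next lemma is due to Poguntke and Rival \cite{PR74}.

\begin{lemma}\label{lem:PR}
Let $P$ be a finite distributive lattice without doubly reducible elements. If $P$ order-embeds in a lattice $K$, then $P$ is isomorphic to a sublattice of $K$.
\end{lemma}

\begin{proof}
Let $e:P\to K$ be an order-embedding, and decompose $P$ as in \cite{GJ61}. It suffices to embed each summand $R$ in the interval $[e(0_R),e(1_R)]$, since these intervals lie strictly one above another. The case $R=\one$ is trivial.

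Let $R=\two^3$, and let $a_1,a_2,a_3$ be the images of its atoms. Let $t$ be their join, and let $c_i$ be the join of the two $a_j$ with $j\ne i$. Then $a_i\not\le c_i$. For $I\subseteq\{1,2,3\}$ put $k(I)=t\wedge\bigwedge_{i\notin I}c_i$. The map $k$ preserves meets. It is injective, since $a_i\le k(I)$ iff $i\in I$. It preserves joins, since $k(I)=\bigvee_{i\in I}a_i$ whenever $|I|\ge2$.

Let $R=\two\times\{1,\dots,n\}$, and put $a_i=e(0,i)$ and $b_i=e(1,i)$. Define $b_i'=a_i\vee b_1$ and $a_i'=b_i'\wedge a_n$. Then $a_i\le a_i'\le b_i'\le b_i$ and $b_i'=a_i'\vee b_1$. Hence
\[
a_i'\vee b_j'=b'_{\max(i,j)},\qquad a_i'\wedge b_j'=a'_{\min(i,j)}.
\]
Also, $a_i'\le b_j'$ implies $i\le j$, and $b_i'\not\le a_n$. So the elements $a_i',b_i'$ form a sublattice isomorphic to $R$.
\end{proof}

\begin{lemma}\label{lem:double}
Every finite lattice $P$ embeds in the MacNeille completion of a lattice without doubly reducible elements.
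\end{lemma}

\begin{proof}
Let $C=C_0\oplus C_1$, where $C_0$ is a chain without a top and $C_1$ is a chain without a bottom. Order $K=(P\times C)\times\two$ lexicographically: $(x,i)\le(y,j)$ iff $x<y$, or $x=y$ and $i\le j$. Incomparable elements $(x,i)$ and $(y,j)$ have join $(x\vee y,0)$ and meet $(x\wedge y,1)$. So $K$ is a lattice without doubly reducible elements.

For $p\in P$ put $I_p=(\dn p\times C_0)\times\two$ and $F_p=(\up p\times C_1)\times\two$. Then $F_p$ is the set of upper bounds of $I_p$, and $I_p$ is the set of lower bounds of $F_p$. So there is $u_p\in\Kb$ such that $I_p$ and $F_p$ are the sets of elements of $K$ below and above $u_p$. Since $I_p\cap I_q=I_{p\wedge q}$ and $F_p\cap F_q=F_{p\vee q}$, the map $p\mapsto u_p$ is a lattice embedding.
\end{proof}

\begin{theorem}\label{thm:all}
A finite lattice is MacNeille transferable for the class of all lattices iff it is distributive and has no doubly reducible elements.
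\end{theorem}

\begin{proof}
Both conditions pass to sublattices. So they are necessary, by Harding's theorem and Lemma \ref{lem:double}. They are sufficient by Lemmas \ref{lem:order} and \ref{lem:PR}.
\end{proof}

\section{Comparison with earlier work}

We close by indicating how our results extend the known ones, and which questions they leave open.

\subsection{Transferability}

The results of \cite{BHIL18} that are closest to Theorems \ref{thm:bounded} and \ref{thm:main} rest on additional assumptions. Either the finite lattice is built from a projective distributive lattice, or the algebra is a bi-Heyting algebra of finite width. Theorem \ref{thm:width} removes the need for the dual implication. The idea of reducing the case of finite width to the theorems of Gaskill and Nelson comes from \cite{BHIL18}; here it appears in dual form as Lemma \ref{lem:nelson}. The new ingredients are Lemma \ref{lem:blocks} and Proposition \ref{prop:recolor}, which together remove the assumptions of finite width and projectivity.

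The necessity of the two conditions in Theorem \ref{thm:all} is due to \cite{BHIL18}. Our contribution there is the converse, obtained by combining Lemma \ref{lem:order} with the result of Poguntke and Rival.

We do not characterize the finite lattices that are $\{0,1\}$-MacNeille transferable for all Heyting algebras. Theorem \ref{thm:bounded} gives a sufficient condition, and Example \ref{ex:fence} shows that not all finite distributive lattices qualify. Nor do we characterize MacNeille transferability for the class of distributive lattices.

\subsection{Completions of stable classes}

Ciabattoni, Galatos, and Terui considered the varieties axiomatized by equations of level $\mathcal P_3$ of the substructural hierarchy. They proved that the finitely subdirectly irreducible members of such a variety of Heyting algebras are closed under MacNeille completions \cite{CGT11}, and that the variety itself is closed under hyper-MacNeille completions \cite{CGT17}. Lauridsen \cite{Lau19b} showed that these varieties are stable. Theorems \ref{thm:stable} and \ref{thm:hyper} extend both results to all stable varieties, with no condition on the shape of the axioms.

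Harding and Lauridsen \cite{HL21} proved that finitely generated varieties are closed under hyper-MacNeille completions. They also asked whether a variety must be closed under hyper-MacNeille completions if it contains the MacNeille completions of its finitely subdirectly irreducible members. Our results show that every stable variety has both properties. We do not address their question for other varieties.

\end{document}
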